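\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[a4paper,left=3.2cm,right=3.2cm,top=3.3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}\def\R{\mathbb{R}}\def\Q{\mathbb{Q}}\def\F{\mathbb{F}}\def\N{\mathbb{N}}
\def\CP{\mathbb{CP}}\def\HP{\mathbb{HP}}
\def\X{\mathcal{X}}
\def\ch{\mathrm{ch}}\def\pt{\mathrm{pt}}\def\pr{\mathrm{pr}}\def\tor{\mathrm{tor}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\renewcommand{\theenumi}{(\roman{enumi})}
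\renewcommand{\labelenumi}{\theenumi}

\title[Fillings of the Simons--Sullivan Hexagon]{Fillings of the Simons--Sullivan Hexagon: Exotic Additions in Differential Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The differential refinement of a cohomology theory sits at the centre of a hexagon made of cohomology groups and differential forms. Simons and Sullivan asked whether this diagram determines it. We classify the functors on compact manifolds that fit into the hexagon, for every spectrum and in every degree. The underlying set-valued functor and its structure maps are always determined. The addition is not, and the possible additions are classified by symmetric cocycles on the representing space. This is applied to complex and real $K$-theory, complex cobordism, and ordinary cohomology with graded coefficients.
\end{abstract}
\maketitle

\section{Introduction}

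Let $E$ be a spectrum, let $V^*=E^*(\pt)\otimes\R$, and let $\ch\colon E^*(M)\to H^*(M;V)$ be the Chern--Dold character. Write $\Omega^*_E(M)$ for the closed $V$-valued forms whose class lies in the image of $\ch$. The degree $n$ differential cohomology $\hat E(M)$ of Hopkins and Singer fits into a natural commutative diagram with short exact diagonals (see \cite[Section~4]{HS} and \cite{BNV}):
\begin{equation}\label{hexagon}
\begin{aligned}
\xymatrix@C=0.05cm@R=0.6cm{
& E^{n-1}(M;\R/\Z)\ar[rr]^-{\beta}\ar[dr]^-{j} && E^n(M)\ar[dr]^-{\ch}\\
H^{n-1}(M;V)\ar[ur]\ar[dr] && \hat E(M)\ar[ur]^-{I}\ar[dr]^-{R} && H^n(M;V)\\
& \Omega^{n-1}(M;V)/\Omega_E^{n-1}(M)\ar[ur]^-{a}\ar[rr]_-{d} && \Omega^n_E(M)\ar[ur]
}
\end{aligned}
\end{equation}
(Here $\beta$ is the Bockstein map, with the sign that makes this diagram commute. As in \cite{SS10}, manifolds are compact and may have corners.)

By a \emph{filling} of the hexagon we mean any contravariant functor from manifolds to abelian groups, with natural homomorphisms $I,R,a,j$, for which \eqref{hexagon} commutes and has short exact diagonals. If we omit $j$ and the conditions that involve it, we get a \emph{differential extension} of $E^n$ in the sense of Bunke and Schick \cite{BS}. Isomorphisms are required to commute with all structure maps.
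\medskip

Simons and Sullivan \cite{SS08} proved that $E=H\Z$ has only one filling, and they raised the question whether generalized differential cohomology can be characterized in the same way (see Question~1 in \cite{SS10} and the account in \cite[Section~3]{Sch}).

Our starting point is an idea of Upmeier \cite{Up}. He writes the addition of differential cocycles as
\[
(f_1,\omega_1,h_1)+(f_2,\omega_2,h_2)=\big(\alpha_n(f_1,f_2),\;\omega_1+\omega_2,\;h_1+h_2+(f_1,f_2)^*A_n\big),
\]
where $\alpha_n$ is loop composition on the representing space $E_n$ and $A_n$ is a single universal cochain on $E_n\times E_n$. The group axioms then become three coherence relations for $A_n$. We shall let this cochain vary. Adding a cocycle to $A_n$ changes the addition into
\begin{equation}\label{twisted-sum}
\hat x+_c\hat y=\hat x+\hat y+a\,c(I\hat x,I\hat y),
\end{equation}
where $c$ is a natural operation with values in $H^{n-1}(-;V)/\im\ch$. The operations satisfying the homogeneous form of Upmeier's relations, taken modulo coboundaries, form an abelian group $\X^n(E)$ (see Definition~\ref{def-X}). Write $\hat E_c$ for $\hat E$ with the addition \eqref{twisted-sum}.

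\begin{theorem}\label{thm-classification}
Let $E$ be any spectrum and $n\in\Z$.
\begin{enumerate}
\item Every differential extension of $E^n$ can be completed to a filling, which is unique up to isomorphism. In particular, $\ker R\cong E^{n-1}(-;\R/\Z)$.
\item Any two fillings are related by a natural bijection commuting with $I,R,a,j$.
\item The assignment $c\mapsto\hat E_c$ is a bijection from $\X^n(E)$ to the set of isomorphism classes of fillings.
\end{enumerate}
\end{theorem}

The group $\X^n(E)$ is introduced in Section~\ref{sec:cocycles}. Section~\ref{sec:difference} reduces the comparison of two extensions to homotopy theory, and the proof of Theorem~\ref{thm-classification} is completed in Section~\ref{sec:classification}.
\smallskip

So the question of Simons and Sullivan has a positive answer exactly when $\X^n(E)=0$. In Section~\ref{sec:application} we compute this group. Call $E$ \emph{rationally even} if $V$ vanishes in odd degrees, and \emph{of finite type} if each $\pi_mE$ is finitely generated. Let $\bar\pi_mE$ denote $\pi_mE$ modulo torsion.

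\begin{theorem}\label{thm-computation}
\leavevmode
\begin{enumerate}
\item $\X^n(E)=0$ if $E$ is rationally even and $n$ is even, or if $V$ is concentrated in a single degree.
\item $\X^n(E)\neq0$ if $E$ is a homotopy commutative ring spectrum, $n>0$ is odd, and $\bar\pi_{n+1}E$ is not $2$-divisible.
\item For odd $n$, both $\X^n(KU)$ and $\X^n(MU)$ are isomorphic to $\prod_\N\Z/2$.
\item $\X^n(KO)=0$ if and only if $n\not\equiv3\pmod4$.
\item If $E$ is a generalized Eilenberg--Mac\,Lane spectrum of finite type, then
\[
\X^n(E)\cong\prod_{d\geq1\ \mathrm{odd}}\Hom\big(\bar\pi_{d-n}E,\;\bar\pi_{2d+1-n}E\otimes\Z/2\big).
\]
\item If $E$ is of finite type, then $\X^n(E)$ is profinite. For every prime $p$ there is such an $E$ for which $\X^0(E)$ has an element of order $p$.
\end{enumerate}
\end{theorem}

For example, let $E$ be a connective, rationally even, homotopy commutative ring spectrum of finite type. By (i) and (ii), the hexagon determines its differential cohomology in all degrees if and only if $\pi_mE$ is finite for all $m>0$. Thus the theorem of Simons and Sullivan extends to stable cohomotopy and fails for $ku$, $ko$, $MU$, $MSO$, $M\mathrm{Spin}$ and $\mathit{tmf}$. By Theorem~\ref{thm-classification}~(ii), uniqueness cannot be restored by a gluing axiom such as the Mayer--Vietoris property of \cite{SS10}, which does not involve the addition.
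\smallskip

For complex $K$-theory in degree zero, Mata \cite{Mata} proved uniqueness one manifold at a time, and Hu \cite{Hu} proved uniqueness of the functor. Bunke, Nikolaus and V\"olkl \cite{BNV} recover a sheaf of spectra from a hexagon of sheaves of spectra, which is more data than \eqref{hexagon}. The closest earlier work is \cite{BS}. Under finiteness or countability hypotheses, Bunke and Schick compare two extensions by a possibly non-additive transformation built from universal classes, and deduce uniqueness for rationally even theories with an $S^1$-integration. Lemma~\ref{lem:surjective} and the parity argument for Theorem~\ref{thm-computation}~(i) follow their method. They also found infinitely many exotic additions on odd differential $K$-theory. Their identification of $\ker R$ assumes an integration, together with a hypothesis on the coefficients, so it does not apply to these examples. Theorem~\ref{thm-classification}~(i) removes both assumptions. It follows that their examples are fillings, and Theorem~\ref{thm-computation}~(iii) gives the complete list.

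\section{Theory of Symmetric Cocycles}\label{sec:cocycles}

Fix $E$ and $n$. For a finite CW complex $X$, the Chern--Dold character identifies $E^*(X)\otimes\R$ with $H^*(X;V)$. Put
\[
T(X)=H^{n-1}(X;V)/\im\ch=E^{n-1}(X)\otimes\R/\Z .
\]
The kernel of $\ch$ is the torsion subgroup, so the Bockstein sequence becomes
\begin{equation}\label{bockstein}
0\longrightarrow T(X)\longrightarrow E^{n-1}(X;\R/\Z)\xrightarrow{\ \beta\ }E^n(X)_\tor\longrightarrow0 .
\end{equation}

By a \emph{homotopy functor} we mean a contravariant functor $G$ from the homotopy category of finite complexes to abelian groups that takes disjoint unions to products. For connected $X$ all maps $\pt\to X$ are homotopic. Hence there is a natural splitting
\[
G(X)=G(\pt)\oplus\tilde G(X),\qquad x=x_0+\tilde x .
\]

Let $Y$ be a CW model for the base-point component of $E_n$. Then $\pi_iY=\pi_{i-n}E$ for $i\geq1$, and $\tilde E^n(X)=[X,Y]$ for connected $X$. The letters $K,K'$ denote finite connected subcomplexes containing the base-point, of $Y$ unless stated otherwise.

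\begin{definition}\label{def-X}
A \emph{$k$-ary operation} is a map of sets $\tilde E^n(X)^k\to\tilde T(X)$ that is natural in the connected finite complex $X$. Such operations form an abelian group $C^k$. An operation $c\in C^2$ is a \emph{symmetric cocycle} if
\begin{align}
c(x,y)+c(x+y,z)&=c(y,z)+c(x,y+z),\label{assoc}\\
c(x,y)&=c(y,x).\label{comm}
\end{align}
The \emph{coboundary} of $b\in C^1$ is $\delta b(x,y)=b(x)+b(y)-b(x+y)$. We let $\X^n(E)$ be the group of symmetric cocycles modulo coboundaries.
\end{definition}

Naturality for $X\to\pt$ gives $c(0,0)=0$. Setting $x=y=0$ in \eqref{assoc} then gives the third of the coherence relations,
\begin{equation}\label{unit}
c(0,z)=0=c(z,0).
\end{equation}
We extend operations to all finite complexes and all classes by applying them to the reduced parts on each connected component.

Since $[X,Y]=\colim_K[X,K]$, an operation is the same thing as the compatible family of its values on the projections $\pr_1,\dots,\pr_k\colon K^k\to K\subset Y$. In other words,
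\begin{equation}\label{yoneda}
C^k=\lim\nolimits_K\tilde T(K^k).
\end{equation}

The next lemma is the reason why the map $j$ cannot detect the addition.

\begin{lemma}\label{lem:torsion}
Let $X$ be a connected finite complex and let $x_1,\dots,x_k\in\tilde E^n(X)$ be torsion classes. There are a connected finite complex $X'$, torsion classes $x_i'\in\tilde E^n(X')$, and a map $f\colon X\to X'$ with
\[
f^*x_i'=x_i,\qquad f^*\tilde T(X')=0 .
\]
In particular, every operation vanishes on $(x_1,\dots,x_k)$.
\end{lemma}
\begin{proof}
Choose $m\geq1$ with $mx_i=0$ for all $i$. Then $(x_1,\dots,x_k)\colon X\to Y^k$ lifts to a CW model $Z$ for the homotopy fibre of multiplication by $m$ on $Y^k$. This is an infinite loop space with torsion homotopy groups, so its components are rationally acyclic. As $H_*(X;\R)$ is finite-dimensional, the lift factors through a finite connected subcomplex $X'\subset Z$ by a map $f$ which is zero on reduced real homology. Then $f^*$ is zero on $\tilde H^{n-1}(X';V)$, and so on its quotient $\tilde T(X')$. The components $x_i'$ of $X'\to Z\to Y^k$ are killed by $m$ and pull back to the $x_i$.
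\end{proof}

\begin{lemma}\label{lem:vanishing}
Suppose that $\tilde H_i(Y\wedge Y;\R)=0$ for every $i$ with $\pi_{i+1}Y\otimes\R\neq0$. Then every symmetric cocycle is zero.
\end{lemma}
\begin{proof}
By \eqref{unit}, the value $c(\pr_1,\pr_2)\in\tilde T(K\times K)$ lies in the natural direct summand $\tilde T(K\wedge K)$. This summand is a quotient of
\[
\bigoplus\nolimits_i\Hom_\R\big(\tilde H_i(K\wedge K;\R),\;\pi_{i+1}Y\otimes\R\big).
\]
By hypothesis, for large $K'\supset K$ the inclusion $K\wedge K\to K'\wedge K'$ is zero on all homology groups that contribute to this sum. So the restriction $\tilde T(K'\wedge K')\to\tilde T(K\wedge K)$ vanishes, and $c=0$ by \eqref{yoneda}.
\end{proof}

The following proposition allows us to work without any hypothesis on $E$. It is proven in Appendix~\ref{appendix}.

\begin{proposition}\label{prop:section}
Let $0\to T\to D\to E^n\to0$ be an exact sequence of homotopy functors. Then $\tilde D\to\tilde E^n$ has a natural set-theoretic section on connected finite complexes.
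\end{proposition}

\section{The Difference of Two Extensions}\label{sec:difference}

Let $(\hat E,I,R,a)$ and $(\hat E',I',R',a')$ be differential extensions of $E^n$. By the de~Rham theorem, $T(M)$ is the kernel of $d$ on $\Omega^{n-1}(M;V)/\Omega_E^{n-1}(M)$. Therefore
\begin{equation}\label{kernel}
\ker I\cap\ker R=a(T),
\end{equation}
and likewise for $\hat E'$. The following variant of the Baer difference cancels the differential forms.

\begin{definition}
The \emph{difference} of $\hat E$ and $\hat E'$ is the functor
\[
D(M)=\frac{\{(\hat x,\hat x')\in\hat E(M)\times\hat E'(M)\mid I\hat x=I'\hat x',\ R\hat x=R'\hat x'\}}{\{(a\omega,a'\omega)\mid\omega\in\Omega^{n-1}(M;V)/\Omega_E^{n-1}(M)\}} .
\]
\end{definition}

\begin{lemma}\label{lem:difference}
The maps $t\mapsto[0,a't]$ and $[\hat x,\hat x']\mapsto I\hat x$ form an exact sequence
\[
0\longrightarrow T\longrightarrow D\longrightarrow E^n\longrightarrow0
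\]
of homotopy functors. Given $\hat x\in\hat E(M)$, each element of $D(M)$ above $I\hat x$ has a unique representative with first entry $\hat x$.
\end{lemma}
\begin{proof}
Two lifts of the same class to $\hat E(M)$ differ by $a\omega$ for a unique $\omega$. This proves the last assertion. Applied to $\hat x=0$ and combined with \eqref{kernel}, it identifies the kernel of $D\to E^n$ with $T$. For surjectivity, lift $x\in E^n(M)$ to $\hat x$ and $\hat x'$. Their curvatures are cohomologous, say $R\hat x-R'\hat x'=d\omega$, and then $[\hat x,\hat x'+a'\omega]$ maps to $x$.

The five lemma now shows that $D$ takes disjoint unions to products and that the pullback $D(M)\to D([0,1]\times M)$ is an isomorphism. So $D$ is homotopy invariant. Finally, the homotopy category of compact manifolds with corners is equivalent to that of finite complexes, by smooth approximation and the existence of regular neighbourhoods.
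\end{proof}

\section{The Classification of Fillings}\label{sec:classification}

From now on $(\hat E,I,R,a,j)$ is the Hopkins--Singer filling. We write $x=I\hat x$ and $y=I\hat y$.

\subsection{Twisted Additions}

\begin{lemma}\label{lem:twist}
For every symmetric cocycle $c$, the functor $\hat E_c$ with the unchanged maps $I,R,a,j$ is a filling.
\end{lemma}
\begin{proof}
The addition \eqref{twisted-sum} is natural. It is associative by \eqref{assoc}, commutative by \eqref{comm}, and has the unit $0$ by \eqref{unit}. The inverse of $\hat x$ is $-\hat x-a\,c(x,-x)$. The maps $I$ and $R$ remain additive because they vanish on $a(T)$, and $a$ remains additive because $c(0,0)=0$. The map $j$ remains additive by Lemma~\ref{lem:torsion}, since $Ij=\beta$ takes torsion values. Commutativity and exactness in \eqref{hexagon} only involve the underlying pointed sets.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-classification}}
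We first classify differential extensions, in two steps, and then take the map $j$ into account.

\begin{lemma}\label{lem:surjective}
Every differential extension $\hat E'$ of $E^n$ is isomorphic to some $\hat E_c$.
\end{lemma}
\begin{proof}
Let $D$ be the difference of $\hat E$ and $\hat E'$. The group $T(\pt)$ is divisible, so $D(\pt)\to E^n(\pt)$ has an additive section $s_0$. Proposition~\ref{prop:section} gives a natural section $\tilde s$ of the reduced parts. Setting $s(x)=s_0(x_0)+\tilde s(\tilde x)$ on each component, we get a natural section $s\colon E^n\to D$ with $s(0)=0$. Its deviation from additivity,
\[
c(x,y)=s(x)+s(y)-s(x+y),
\]
depends only on $\tilde x,\tilde y$ and takes values in $\tilde T$. It satisfies \eqref{assoc} and \eqref{comm} because $D(X)$ is an abelian group.

By Lemma~\ref{lem:difference} there is a unique map $\Phi\colon\hat E\to\hat E'$ with $[\hat x,\Phi\hat x]=s(x)$. It is natural, commutes with $I$ and $R$, and satisfies $\Phi(0)=0$ and $\Phi(\hat x+a\omega)=\Phi\hat x+a'\omega$. Moreover,
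\[
[\hat x+\hat y,\;\Phi\hat x+\Phi\hat y]=s(x+y)+c(x,y)=[\hat x+\hat y,\;\Phi(\hat x+\hat y)+a'c(x,y)].
\]
Hence $\Phi\hat x+\Phi\hat y=\Phi(\hat x+_c\hat y)$. So $\Phi\colon\hat E_c\to\hat E'$ is a morphism of differential extensions, and it is bijective by the five lemma.
\end{proof}

\begin{lemma}\label{lem:injective}
The differential extensions $\hat E_c$ and $\hat E_{c'}$ are isomorphic if and only if $c-c'$ is a coboundary.
\end{lemma}
\begin{proof}
Let $\Phi\colon\hat E_c\to\hat E_{c'}$ be an isomorphism. By \eqref{kernel} we have $\Phi\hat x-\hat x\in a(T)$. By \eqref{unit} we have $\Phi(\hat x+a\omega)=\Phi\hat x+a\omega$, so this difference depends only on $x$. Thus
\begin{equation}\label{gauge}
\Phi\hat x=\hat x+a\,b(x)
\end{equation}
for a natural map of sets $b\colon E^n\to T$ with $b(0)=0$. Such a map takes reduced classes to reduced classes. The additivity of $\Phi$ reads
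\[
c(x,y)+b(x+y)=b(x)+b(y)+c'(x,y),
\]
so $c-c'=\delta b$. Conversely, if $c-c'=\delta b$, then \eqref{gauge} defines an isomorphism.
\end{proof}

\begin{lemma}\label{lem:flat}
Suppose that $j_1$ and $j_2$ complete the same differential extension $\hat E'$ to a filling. Then some automorphism of the extension carries $j_1$ to $j_2$.
\end{lemma}
\begin{proof}
By \eqref{hexagon}, the difference $j_2-j_1$ vanishes on $T$ and takes values in $\ker I'\cap\ker R'$. So \eqref{bockstein} and \eqref{kernel} give $j_2-j_1=a'\phi\beta$ for a natural homomorphism $\phi\colon E^n_\tor\to T$. Lemma~\ref{lem:torsion} shows that $\phi$ vanishes on reduced classes. Hence $\phi(x)=\phi(x_0)$ on each component. As $T(\pt)$ is divisible, $\phi\colon E^n(\pt)_\tor\to T(\pt)$ extends to a homomorphism $\psi$ on all of $E^n(\pt)$. The required automorphism is $\hat x\mapsto\hat x+a'\psi(x_0)$.
\end{proof}

Lemmas~\ref{lem:twist} and \ref{lem:surjective} show that every differential extension can be completed to a filling, and Lemma~\ref{lem:flat} shows that the result is unique up to isomorphism. This is (i). It follows that fillings and differential extensions have the same isomorphism classes, so Lemmas~\ref{lem:surjective} and \ref{lem:injective} give (iii). All the fillings $\hat E_c$ have the same underlying sets and structure maps, which gives (ii).\qed

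\section{Application to Classical Cohomology Theories}\label{sec:application}

\subsection{Pontryagin Rings}

In favourable cases $\X^n(E)$ is a Harrison cohomology group \cite{Har} of a Pontryagin ring of $Y$. We begin with the algebra.

Let $k$ be a commutative graded ring concentrated in even degrees and let $N$ be a graded $k$-module. Let $A$ be a graded commutative $k$-algebra with augmentation $\epsilon$ (odd elements are not required to square to zero). A \emph{cochain} is a degree-preserving $k$-linear map $A^{\otimes r}\to N$ that vanishes on $1\otimes\dots\otimes1$. A $2$-cochain $c$ is a \emph{symmetric cocycle} if
\begin{align*}
c(u,v)\epsilon(w)+c(uv,w)&=\epsilon(u)c(v,w)+c(u,vw),\\
c(u,v)&=(-1)^{|u||v|}c(v,u).
\end{align*}
As before, these imply $c(1,u)=0=c(u,1)$. Let $H^2_s(A;N)$ be the group of symmetric cocycles modulo the coboundaries $\delta b(u,v)=b(u)\epsilon(v)+\epsilon(u)b(v)-b(uv)$.

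\begin{lemma}\label{lem:algebra}
\leavevmode
\begin{enumerate}
\item For any family of augmented algebras, $H^2_s(\bigotimes_\nu A_\nu;N)\cong\prod_\nu H^2_s(A_\nu;N)$.
\item If $A$ is exterior on one generator $\xi$ of odd degree $d$, then $c\mapsto c(\xi,\xi)$ identifies $H_s^2(A;N)$ with $\{t\in N_{2d}\mid 2t=0\}$.
\item If $A$ is polynomial on one even generator, then $H^2_s(A;N)=0$.
\item If $k=\Z$, $A$ is a divided power algebra on one even generator, and $N$ is divisible, then $H^2_s(A;N)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
A symmetric cocycle $c$ makes $A\oplus N$ into a graded commutative algebra by
\[
(u,s)(v,t)=\big(uv,\;\epsilon(u)t+s\,\epsilon(v)+c(u,v)\big).
\]
The map $u\mapsto(u,-b(u))$ is multiplicative exactly when $c=\delta b$. So $c$ is a coboundary if and only if $A\oplus N\to A$ has an algebra section. This proves (iii). Since the tensor product is the coproduct, it also proves that restriction to the factors is injective in (i). For surjectivity, pull back given cocycles along the projections $A\to A_\nu$ and add them up. The sum is finite on each element and has the given restrictions.

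In (ii), a cocycle is determined by $t=c(\xi,\xi)$. The first relation imposes no condition on $t$, the second says $t=-t$, and all coboundaries vanish.

In (iv), let $\gamma_i$ be the divided powers of the generator. The relations say that each polynomial $\sum_{i+j=r}c(\gamma_i,\gamma_j)x^iy^j$, for $r\geq2$, satisfies \eqref{assoc} and \eqref{comm}. Lazard's lemma \cite[Lemme~3]{Laz} states that such a homogeneous polynomial, with coefficients in any abelian group, has the form
\[
t\cdot\tfrac1{\nu_r}\big((x+y)^r-x^r-y^r\big),\qquad \nu_r=\gcd\big\{\tbinom ri\mid0<i<r\big\}.
\]
Since $t$ is divisible by $\nu_r$, it is a coboundary.
\end{proof}

\begin{proposition}\label{prop:exterior}
Let $E$ be a rationally even, homotopy commutative ring spectrum and let $n$ be odd. Suppose that $E_*(Y)$ is free over $\pi_*E$ on the square-free monomials in an ordered family of elements $\xi_i\in\tilde E_{d_i}(Y)$ of odd degrees. Then
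\[
\X^n(E)\cong\prod\nolimits_i\bar\pi_{2d_i+1-n}E\otimes\Z/2 .
\]
\end{proposition}
\begin{proof}
Put $N_m=\pi_{m+1-n}E\otimes\R/\Z$ and $Z=Y^r$. By the K\"unneth theorem $E_*(Z)=E_*(Y)^{\otimes r}$, and $\tilde E_*(Z)$ is free. Let $K,K'$ run through subcomplexes of $Z$. The Kronecker pairing and \eqref{yoneda} give a map
\[
\kappa\colon C^r=\lim\nolimits_K\tilde T(K)\longrightarrow\Hom_{\pi_*E}\big(\tilde E_*(Z),N\big)
\]
to the degree-preserving homomorphisms. We claim that $\kappa$ is bijective.

By freeness, a homomorphism to $N$ lifts to one with values in $\pi_*E\otimes\R$. The lift is a class in $\tilde H^{n-1}(Z;V)$, whose restrictions form a preimage under $\kappa$.

For injectivity, fix $K$. A basis $(e)$ of $\tilde E_*(Z)$ splits $E\wedge Z$ into a wedge of suspensions of $E$. So the class of the inclusion in $[\Sigma^\infty K,E\wedge Z]$ is a finite sum $\sum u_e\cdot e$ with $u_e\in\tilde E^*(K)$. For large $K'\supset K$, the elements $e$ that occur have lifts $e'\in\tilde E_*(K')$, and the same equation holds in $[\Sigma^\infty K,E\wedge K']$. Therefore
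\[
w|_K=\sum\pm u_e\cdot\langle w,e'\rangle
\]
for all $w\in\tilde E^{n-1}(K')$. Tensoring with $\R/\Z$, we get this formula for all $w\in\tilde T(K')$. So a compatible family in the kernel of $\kappa$ vanishes on $K$. This proves the claim.

The torsion of $\pi_*E$ annihilates $N$. We may therefore pass to $k=\bar\pi_*E$ and $A=E_*(Y)\otimes_{\pi_*E}k$. Under $\kappa$, Definition~\ref{def-X} becomes the definition of $H^2_s(A;N)$. The algebra $A$ is torsion-free, so $2\xi_i^2=0$ implies $\xi_i^2=0$, and $A$ is exterior on the $\xi_i$. Now apply Lemma~\ref{lem:algebra}~(i) and (ii), noting that the elements of $\pi_mE\otimes\R/\Z$ killed by $2$ form the group $\frac12\bar\pi_mE/\bar\pi_mE$.
\end{proof}

For real $K$-theory we need the following consequence of classical calculations, which is proven in Appendix~\ref{appendix}.

\begin{proposition}\label{prop:KO}
For $E=KO$ and $n=1$ or $n=5$, the hypothesis of Proposition~\ref{prop:exterior} holds with all $d_i\equiv1\pmod4$.
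\end{proposition}

\subsection{Two Families of Exotic Additions}

The first family needs no knowledge of $E_*(Y)$.

\begin{proposition}\label{prop:ring}
Let $E$ be a homotopy commutative ring spectrum and let $n>0$ be odd. Suppose that the image of $v\in\pi_{n+1}E$ in $\bar\pi_{n+1}E$ is not divisible by $2$. Then $c(x,y)=\frac12\ch(vxy)$ is a symmetric cocycle and is not a coboundary.
\end{proposition}
\begin{proof}
The operation is biadditive, so \eqref{assoc} holds. As $n$ is odd, $c(x,y)-c(y,x)=\ch(vxy)$, which is zero in $T$.

Let $e\colon S^n\to Y$ represent the suspension of the unit. On $X=S^n\times S^n$ consider $x=e\circ\pr_1$ and $y=e\circ\pr_2$. The top cell contributes a direct summand $\pi_{n+1}E\otimes\R/\Z$ to $T(X)$, and $c(x,y)$ is its non-zero element $v\otimes\frac12$.

It remains to show that $\delta b(x,y)=0$ for every $b\in C^1$. Represent $x+y$ by $f\colon X\to Y$. Then $f_*[X]$ is the Pontryagin square of the odd class $e_*[S^n]$, so it vanishes in $H_*(Y;\R)$. Choose $K$ so large that $e$ and $f$ map into $K$, that $f_*[X]=0$ in $H_*(K;\R)$, and that the restrictions of $f$ to the two spheres are homotopic to $e$ in $K$. Lift the value of $b$ on $K\subset Y$ to a class $w\in\tilde H^{n-1}(K;V)$. Then $\delta b(x,y)$ is represented by
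\[
\pr_1^*e^*w+\pr_2^*e^*w-f^*w .
\]
This class vanishes on both spheres and on $[X]$, so it is zero.
\end{proof}

The second family shows that exotic additions need not come from a sign.

\begin{proposition}\label{prop:primes}
Let $p$ be a prime and $m=p^2-p+1$. Let $B$ be the fibre of the Steenrod operation $P^1\colon\Sigma^{2m}H\Z\to\Sigma^{2p^2}H\F_p$ \textup(with $P^1=Sq^2$ if $p=2$\textup), and put $E=\Sigma^2H\Z\vee\Sigma B$. Then $\X^0(E)$ has an element of order $p$.
\end{proposition}
\begin{proof}
The functor $E^0$ has the direct summand $H^2(-;\Z)$. The map $B^0(X)\to H^{2m}(X;\Z)$ has torsion kernel and image $\ker P^1$. So $T$ has the direct summand
\[
T'(X)=H^{2m}(X;\R)\big/\{\text{images of integral classes killed by }P^1\}.
\]
Define an operation $c$ by applying the integral polynomial of degree $m$
\[
g(x,y)=\sum_{i=1}^{p-1}\frac1p\binom pi x^{p(i-1)+1}y^{p(p-i)}
\]
to the $H^2$-components and taking the class in $T'$. Clearly $pc=0$.

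On polynomials in integral classes of degree two, $P^1$ acts modulo $p$ as the derivation $\partial$ that sends each variable to its $p$-th power. This derivation commutes with linear substitutions over $\F_p$. In $\F_p[x,y]$ we find
\[
\partial g=\sum_{i=1}^{p-1}\frac1p\binom pi x^{pi}y^{p(p-i)}=\Big(\frac{(x+y)^p-x^p-y^p}{p}\Big)^{p}\neq0 .
\]
The right-hand side satisfies \eqref{assoc} and \eqref{comm}. Hence the defects of $g$ in these two equations are killed by $P^1$, and $c$ is a symmetric cocycle.

Suppose that $c=\delta b$. On the generator $z$ of $H^2(\CP^{2p^2};\Z)$, the $T'$-component of $b$ is represented by $tz^m$ for some $t\in\R$. The generators $x,y$ of $H^2(\CP^{p^2}\times\CP^{p^2};\Z)$ and their sum are pullbacks of $z$. It follows that
\[
h=g+t\big((x+y)^m-x^m-y^m\big)
\]
is an integral polynomial with $\partial h=0$. The coefficient of $x^{m-1}y$ shows that $mt\in\Z$. Since $m\equiv1\pmod p$, applying $\partial$ to $mh$ gives
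\[
0=\partial g+(mt)\big((x+y)^{p^2}-x^{p^2}-y^{p^2}\big)=\partial g
\]
in $\F_p[x,y]$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-computation}}

Recall that $H_*(Y;\Q)$ is the free graded commutative algebra on $\pi_*Y\otimes\Q$ \cite{MM}.
\smallskip

(i) We check the hypothesis of Lemma~\ref{lem:vanishing}. If $E$ is rationally even and $n$ is even, then $\pi_*Y\otimes\R$ and $H_*(Y;\R)$ are concentrated in even degrees, while only odd $i$ are relevant. If $V$ is concentrated in one degree, then $\pi_*Y\otimes\R$ is zero or concentrated in one degree $d$. In the latter case only $i=d-1$ is relevant, and the reduced real homology of $Y\wedge Y$ starts in degree $2d$.
\smallskip

(ii) This is Proposition~\ref{prop:ring}.
\smallskip

(iii) In both cases $H_*(Y;\Z)$ is an exterior algebra on infinitely many odd generators, finitely many in each degree. For $KU$ we have $Y=U$. For $MU$ this is a theorem of Wilson \cite{Wil} (see also \cite{RW}). The Atiyah--Hirzebruch spectral sequence for $E_*(Y)$ has a torsion-free $E^2$-term, so it collapses. Hence lifts $\xi_i$ of the generators satisfy the hypothesis of Proposition~\ref{prop:exterior}. The groups $\bar\pi_{2d_i+1-n}E$ are free of finite rank, and infinitely many of them are non-zero. So $\X^n(E)$ is a countably infinite product of copies of $\Z/2$.
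\smallskip

(iv) By Bott periodicity we may assume $0\leq n\leq7$. For even $n$ use (i). For $n=3,7$ use (ii) and $\pi_4KO\cong\pi_8KO\cong\Z$. For $n=1,5$ use Propositions~\ref{prop:exterior} and \ref{prop:KO}: we have $2d_i+1-n\equiv2\pmod4$, and the homotopy groups of $KO$ in these degrees are finite.
\smallskip

(v) Write $\bar H_*$ for integral homology modulo torsion and put $N_i=\pi_{i+1}Y\otimes\R/\Z$. For connected finite $X$, the universal coefficient theorem gives a natural isomorphism
\[
\tilde T(X)\cong\bigoplus\nolimits_{i\geq1}\Hom(\bar H_i(X),N_i).
\]
The functor $\bar H_*$ commutes with directed unions and takes products to tensor products. Thus \eqref{yoneda} gives $\X^n(E)=H^2_s(\bar H_*(Y);N)$.

As an $H$-space, $Y$ is a product of spaces $K(\Z,d)$ and $K(\Z/l,d)$, with finitely many factors for each $d\geq1$. The spaces $K(\Z/l,d)$ do not contribute to $\bar H_*$. For odd $d$, the ring $\bar H_*(K(\Z,d))$ is exterior on one generator of degree $d$. For even $d$, the cohomology modulo torsion is the polynomial ring on the primitive fundamental class, since the powers of this class are indivisible after pullback to $\CP^\infty$. Dually, $\bar H_*(K(\Z,d))$ is a divided power algebra. By Lemma~\ref{lem:algebra}, each factor $K(\Z,d)$ with $d$ odd contributes $\bar\pi_{2d+1-n}E\otimes\Z/2$, and there are no other contributions. The number of these factors is the rank of $\pi_{d-n}E$.
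\smallskip

(vi) Each $\tilde T(K^r)$ is a compact torus. By \eqref{yoneda}, $C^r$ is a compact group with character group
\[
G_r=\colim\nolimits_K\Hom\big(\tilde E^{n-1}(K^r),\Z\big).
\]
The group $\X^n(E)$ is the middle cohomology of a complex $C^1\to C^2\to C^3\oplus C^2$ of continuous homomorphisms. So it is compact, and its character group $G$ is the middle homology of the dual complex. Put $N_i=\pi_{i+1}Y\otimes\Q$. Then $\Hom(G_r,\Q)=\lim_K\tilde E^{n-1}(K^r)\otimes\Q$ is the group of $r$-cochains on $H_*(Y;\Q)$ with values in $N$. Hence
\[
\Hom(G,\Q)=H^2_s\big(H_*(Y;\Q);N\big)=0
\]
by Lemma~\ref{lem:algebra}~(i)--(iii). Thus $G$ is a torsion group and $\X^n(E)$ is profinite. The second assertion is Proposition~\ref{prop:primes}.\qed

\begin{example}
Take $E=\Sigma H\Z\vee\Sigma^3H\Z$ and $n=0$, so that the hexagon is the direct sum of the ordinary ones in degrees $1$ and $3$. Each summand has a unique filling. By Theorem~\ref{thm-computation}~(v), the sum has exactly two. The exotic one is the set $\hat H^1(M)\times\hat H^3(M)$ of pairs of differential characters with the addition
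\[
(\hat x,\hat u)+(\hat y,\hat v)=\big(\hat x+\hat y,\;\hat u+\hat v+a(\tfrac12\,x\cup y)\big).
\]
\end{example}

\appendix
\section{}\label{appendix}

\subsection{Proof of Proposition~\ref{prop:section}}

Let $\mathcal A$ be the abelian category of additive contravariant functors from the homotopy category of finite spectra to abelian groups. We use the following result of Neeman \cite{Nee} and of Christensen and Strickland \cite{CS}.

\begin{theorem}\label{thm:pd}
For every spectrum $Z$, the functor $h_Z=[-,Z]$ has projective dimension at most one in $\mathcal A$.
\end{theorem}

We first show that $\lim^1_K\tilde T(K)=0$. Let $L\in\mathcal A$ be $E^{n-1}$ modulo torsion. There is an exact sequence of inverse systems
\[
0\longrightarrow L(\Sigma^\infty K)\longrightarrow\tilde H^{n-1}(K;V)\longrightarrow\tilde T(K)\longrightarrow0 ,
\]
so it suffices to show that $\lim^1$ vanishes on the middle term and $\lim^2$ on the first.

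For a direct system $(P_K)$, consider the standard complex with terms $\bigoplus_{K_0\subset\dots\subset K_s}P_{K_0}$. It is a resolution of $\colim P_K$, because directed colimits are exact. First take $P_K=\tilde H_*(K;\R)$ and apply the exact functor $\Hom_\R(-,V)$. The result is the complex computing the higher limits of the middle term, which therefore vanish. Next take $P_K=h_{\Sigma^\infty K}$. This gives a projective resolution of $h_{\Sigma^\infty Y}$ in $\mathcal A$. By the Yoneda lemma and Theorem~\ref{thm:pd},
\[
\lim\nolimits^2_KL(\Sigma^\infty K)=\Ext^2_{\mathcal A}(h_{\Sigma^\infty Y},L)=0 .
\]

It follows that $\lim_K\tilde D(K)\to\lim_K\tilde E^n(K)$ is surjective. So the classes of the inclusions $K\subset Y$ have compatible lifts $u_K\in\tilde D(K)$. Given $x\in\tilde E^n(X)$, represent it by a map $f\colon X\to K$ and set $\tilde s(x)=f^*u_K$. Two representatives become homotopic in a larger subcomplex. Hence $\tilde s$ is well-defined, and it is a natural section.\qed

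\subsection{Proof of Proposition~\ref{prop:KO}}

For $n=5$ we have $Y=U/Sp$ and $\Omega Y\simeq\Z\times BSp$. The homology of the loop space is $\Z[b_0^{\pm1},b_1,b_2,\dots]$, where $b_i$ is the generator of $H_{4i}(\HP^\infty)$. The bar spectral sequence shows that $H_*(Y;\Z)$ is exterior on the images of the homology generators of $\Sigma\HP^\infty_+$, which have degrees $4i+1$. These survive in the Atiyah--Hirzebruch spectral sequence for $KO_*(Y)$, because $KO$ is symplectically oriented. The spectral sequence is multiplicative, so it collapses, and lifts of the generators have the required property.
\smallskip

For $n=1$ we compare with complex $K$-theory, which we grade modulo two. Note first that a family of elements of $KO_*(Z)$, or of $KO^*(Z)$ for finite $Z$, is a basis as soon as its complexification is one. Indeed, $KU\simeq KO\wedge C\eta$, so the nilpotent element $\eta$ then acts invertibly on the cofibre of the map from the corresponding free module.

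By Bott periodicity, $Y=U/O$ with addition given by block sum. Complexification $KO^1\to K^1$ is represented, up to sign, by the map $U/O\to U$, $g\mapsto g\bar g^{-1}$. For odd $N=2r+1$ let $X_N=SU(N)/SO(N)$. The exterior powers $\lambda^k$ are real on $SO(N)$, so they define classes
\[
y_k\in KO^1(X_N)=[X_N,U/O],\qquad1\leq k\leq r .
\]
We use two known calculations.
\begin{itemize}
\item By Hodgkin \cite{Hod}, $K^*(SU(N))$ is the exterior Hopf algebra $\Lambda(Q_N)$ on the lattice $Q_N$ spanned by the primitive classes $[\lambda^1],\dots,[\lambda^{N-1}]$.
\item By Minami \cite{Min}, $K^*(X_N)$ is the exterior algebra on the classes of the maps $g\mapsto\lambda^k(g)\overline{\lambda^k(g)}{}^{-1}$ for $1\leq k\leq r$.
\end{itemize}
The generators in the second statement are the complexifications of the $y_k$, up to sign. So $KO^*(X_N)$ is free on the square-free monomials in the $y_k$, and $KO_*(X_N)$ is the dual module.

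Under the projection $q\colon SU(N)\to X_N$, Minami's generators pull back to $[\lambda^k]-[\lambda^{N-k}]$. These classes form a basis of the direct summand $W_N=(1-\sigma)Q_N$ of $Q_N$, where $\sigma$ is complex conjugation. Dually, $q_*$ is the quotient map $\Lambda(Q_N^*)\to\Lambda(W_N^*)$. In the limit, $q\colon SU\to SU/SO$ is an $H$-map. We conclude that, as a ring,
\[
K_*(SU/SO)=\Lambda(P),\qquad P=\colim\nolimits_NW_N^* .
\]
The restriction $Q_{N+2}\to Q_N$ is surjective and commutes with $\sigma$. So $W_{N+2}\to W_N$ is surjective as well, and $P$ is free.

The elements of $\widetilde{KO}_1(X_N)$ dual to the $y_k$ complexify to a basis of $W_N^*$. Hence a basis of $P$ lifts to elements $\xi_1,\xi_2,\ldots\in\widetilde{KO}_1(SU/SO)$. Finally, a generator of $\pi_1Y=\Z$ and the multiplication of $Y$ give an equivalence $S^1\times SU/SO\simeq Y$. Let $\xi_0\in\widetilde{KO}_1(Y)$ be the class of this circle. The square-free monomials in $\xi_0,\xi_1,\ldots$ complexify to a basis of $K_*(Y)$, so they form a basis of $KO_*(Y)$.\qed

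\begin{thebibliography}{99}

\bibitem{BNV} U.~Bunke, T.~Nikolaus, and M.~V\"olkl. Differential cohomology theories as sheaves of spectra. \emph{J. Homotopy Relat. Struct.}, 11:1--66, 2016.

\bibitem{BS} U.~Bunke and T.~Schick. Uniqueness of smooth extensions of generalized cohomology theories. \emph{J. Topol.}, 3:110--156, 2010. Corrigendum: arXiv:1007.2788.

\bibitem{CS} J.~D. Christensen and N.~P. Strickland. Phantom maps and homology theories. \emph{Topology}, 37:339--364, 1998.

\bibitem{Har} D.~K. Harrison. Commutative algebras and cohomology. \emph{Trans. Amer. Math. Soc.}, 104:191--204, 1962.

\bibitem{Hod} L.~Hodgkin. On the $K$-theory of Lie groups. \emph{Topology}, 6:1--36, 1967.

\bibitem{HS} M.~J. Hopkins and I.~M. Singer. Quadratic functions in geometry, topology, and M-theory. \emph{J. Differential Geom.}, 70:329--452, 2005.

\bibitem{Hu} J.~Hu. Characterization of differential $K$-theory by hexagon diagram. arXiv:2209.04925, 2022.

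\bibitem{Laz} M.~Lazard. Sur les groupes de Lie formels \`a un param\`etre. \emph{Bull. Soc. Math. France}, 83:251--274, 1955.

\bibitem{Mata} I.~Mata. Uniqueness of differential characters and differential $K$-theory via homological algebra. arXiv:2005.02056, 2020.

\bibitem{MM} J.~W. Milnor and J.~C. Moore. On the structure of Hopf algebras. \emph{Ann. of Math.}, 81:211--264, 1965.

\bibitem{Min} H.~Minami. $K$-groups of symmetric spaces I, II. \emph{Osaka J. Math.}, 12:623--634, 1975, and 13:271--287, 1976.

\bibitem{Nee} A.~Neeman. On a theorem of Brown and Adams. \emph{Topology}, 36:619--645, 1997.

\bibitem{RW} D.~C. Ravenel and W.~S. Wilson. The Hopf ring for complex cobordism. \emph{J. Pure Appl. Algebra}, 9:241--280, 1977.

\bibitem{Sch} U.~Schreiber. Differential cohomology theory is cohesive homotopy theory. Notes, June 2014.

\bibitem{SS08} J.~Simons and D.~Sullivan. Axiomatic characterization of ordinary differential cohomology. \emph{J. Topol.}, 1:45--56, 2008.

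\bibitem{SS10} J.~Simons and D.~Sullivan. Structured vector bundles define differential $K$-theory. In \emph{Quanta of Maths}, Clay Math. Proc.~11, pages 579--599. Amer. Math. Soc., 2010.

\bibitem{Up} M.~Upmeier. Refinements of the Chern--Dold character: cocycle additions in differential cohomology. arXiv preprint, April 2014.

\bibitem{Wil} W.~S. Wilson. The $\Omega$-spectrum for Brown--Peterson cohomology I. \emph{Comment. Math. Helv.}, 48:45--55, 1973.

\end{thebibliography}

\end{document}
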